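\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\Dd}{(-\Delta)}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title[The optimal dimension for compactness]{The optimal dimension for compactness of energy-bounded solutions of critical polyharmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $Lu=|u|^{2^\sharp-2}u$ in a smooth bounded domain of $\R^n$, where $2^\sharp=\frac{2n}{n-2k}$ and $L$ is a perturbation of $\Dd^k$ of order $2p<2k$. Carletti and Premoselli proved that energy-bounded solutions are compact if the perturbation has a sign and $n>6k-4p$, and they expected this dimension to be optimal. We prove that it is, for all $k$ and $p$ and in every domain: whenever $2k<n\le 6k-4p$, one \emph{fixed} equation satisfying their sign condition has a blowing-up sequence of solutions of bounded energy. For the polyharmonic Br\'ezis--Nirenberg problem we prove, again in every domain, that each eigenvalue is a concentration value when $4k-2p\le n<6k-4p$, and that there is a positive concentration value below the first eigenvalue when $n<4k-2p$.
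\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $\Om$ be a smooth bounded domain of $\R^n$ and let $k,p$ be integers with $0\le p<k<\frac n2$. We consider operators
\begin{equation}\label{def:L}
Lu=\Dd^ku-(-1)^p\nabla^p\cdot\big(h\nabla^pu\big)-Vu .
\end{equation}
If $p\ge1$ we take $(h,V)\in C^p(\oO)\times C^1(\oO)$. If $p=0$ we take $h\in C^1(\oO)$ and $V=0$. We identify $L$ with its coefficients and call $\cX$ the Banach space that they form. Our subject is the critical problem
\begin{equation}\label{eq:main}
Lu=|u|^{2^\sharp-2}u\quad\text{in }\Om,\qquad u\in H^k_0(\Om),\qquad 2^\sharp=\frac{2n}{n-2k}.
\end{equation}

Carletti and Premoselli \cite[Theorem 1.1]{CP} proved the following, for a class of operators that contains \eqref{def:L}. If $n>6k-4p$ and $h$ does not vanish in $\oO$, then the solutions of \eqref{eq:main} with $\int_\Om|\nabla^ku|^2\le\Lambda$ are bounded in $C^{2k}(\oO)$, uniformly under small perturbations of $L$ in $\cX$. For $k=1$ and constant $h>0$ this goes back to Devillanova and Solimini \cite{DS}. The optimality of the dimension for $k\ge2$ is predicted, and left open, in \cite[Section 1.3]{CP}. Our main result is that compactness fails in all the remaining dimensions, even if the operator is not allowed to vary.

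\begin{theorem}\label{th:main}
Let $\Om$ be any smooth bounded domain of $\R^n$, let $0\le p<k$, and assume that $2k<n\le 6k-4p$. There exists $L\in\cX$, with $h>0$ in $\oO$, for which \eqref{eq:main} has a sequence $(u_j)_j$ of sign-changing solutions such that
\[
\sup_j\int_\Om|\nabla^ku_j|^2\,dx<+\infty\qquad\text{and}\qquad\|u_j\|_{L^\infty(\Om)}\to+\infty .
\]
If $n=6k-4p$ the coefficients of $L$ can be taken in $C^\infty(\oO)$. If $n<6k-4p$ and $p\ge1$, $h$ can be taken constant.
\end{theorem}

Together with \cite{CP}, this determines the dimensions in which compactness holds.

\begin{corollary}\label{cor:iff}
Let $\Om$ be a smooth bounded domain of $\R^n$ and let $0\le p<k<\frac n2$. The following are equivalent:
\begin{enumerate}
\item[(i)] for every $L\in\cX$ with $h>0$ in $\oO$, every set of solutions of \eqref{eq:main} that is bounded in $H^k_0(\Om)$ is bounded in $L^\infty(\Om)$;
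\item[(ii)] $n>6k-4p$.
\end{enumerate}
\end{corollary}

\subsection{The case of Br\'ezis--Nirenberg type problems}

Constant coefficients give the polyharmonic version of the problem of \cite{BN}:
\begin{equation}\label{eq:BN}
\Dd^ku-\lambda\Dd^pu=|u|^{2^\sharp-2}u\quad\text{in }\Om,\qquad u\in H^k_0(\Om).
\end{equation}
Let $0<\lambda_1\le\lambda_2\le\dots$ be the values of $\lambda$ for which the left-hand side has a kernel. A number $\bar\lambda$ is a \emph{concentration value} if \eqref{eq:BN} has a sequence of solutions, with parameters tending to $\bar\lambda$, that is bounded in $H^k_0(\Om)$ and unbounded in $L^\infty(\Om)$. By \cite{CP} there is no nonzero concentration value when $n>6k-4p$.

\begin{theorem}\label{th:BN}
Let $\Om$ be any smooth bounded domain of $\R^n$ and let $0\le p<k<\frac n2$.
\begin{enumerate}
\item[(i)] If $4k-2p\le n<6k-4p$, every eigenvalue $\lambda_i$ is a concentration value of \eqref{eq:BN}.
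\item[(ii)] If $n<4k-2p$, \eqref{eq:BN} has a concentration value in $(0,\lambda_1)$.
\end{enumerate}
\end{theorem}

No symmetry of $\Om$, simplicity of the eigenvalues or positivity of a Green's function is assumed.

\subsection{Discussion of the results}

For $k=1$, blow-up in dimensions $3\le n\le6$ is well documented when the equation varies along the sequence. In that case Theorem \ref{th:BN}(i) is due to Li, Vaira, Wei and Wu \cite{LVWW1}, after \cite{IV}, and Theorem \ref{th:BN}(ii) follows from Druet \cite{Druet}; see also \cite{LVWW3}. Dimension six is treated in \cite{PiVa,LVWW2}, where the bubble forms at a critical point of the weak limit $u_0$ at which $2|u_0|=\lambda$. For $3\le n\le5$, Premoselli and V\'etois \cite[Theorem 1.4]{PrVe} constructed, on closed manifolds with symmetries, solutions that bubble at a zero of the weak limit; see also \cite[Remark 3.3]{CAP}. Proposition \ref{prop:cross} below extends these last two mechanisms to every order.

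For $k\ge2$, Theorems \ref{th:main} and \ref{th:BN} are new to the best of our knowledge. Since its operator is fixed, Theorem \ref{th:main} appears to be new for $k=1$ as well. The idea of accumulating infinitely many small perturbations to obtain one non-compact equation comes from the work of Berti and Malchiodi \cite{BM} and Brendle \cite{Brendle} on the Yamabe problem.

Two limitations should be stated. Theorem \ref{th:BN} does not cover $n=6k-4p$, where our examples have variable coefficients. When $n<6k-4p$, the zeroth-order coefficient in Theorem \ref{th:main} contains a term $|u_0|^{2^\sharp-2}$ with $u_0$ sign-changing, and we only claim that it is $C^1$. This is the regularity assumed in \cite{CP}.

\subsection{Strategy of proof and organisation of the paper}

The energy cost of adding a very concentrated bubble to a solution $u_0$ at a point $\xi$ is proportional, at leading order, to $u_0(\xi)+\kappa h(\xi)$. Here $\kappa>0$ if $n=6k-4p$, and $\kappa=0$ in lower dimensions. We show that a Brouwer degree jumps when a critical value of this function crosses zero. This produces bubbling solutions without any knowledge of the next term of the expansion, whose form depends on $n$, $k$ and $p$. We then build an equation for which this function has a whole manifold of critical points at level zero. Small pieces of that manifold are used one after the other, and the degree ensures that each solution survives the later steps.

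Section \ref{sec:prelim} contains the finite-dimensional reduction and Section \ref{sec:cross} the degree argument. Theorem \ref{th:main} is proven in Section \ref{sec:main}. Theorem \ref{th:BN} is proven in Section \ref{sec:BN}, by letting $\lambda$ depend on $\int_\Om|\nabla^pu|^2$, which turns the search for a solution into an extremal problem.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and bubbles}

Throughout the paper
\[
a=\frac{n-2k}2,\qquad s=2(k-p),\qquad q=2^\sharp=2+\frac{2k}a,\qquad f(t)=|t|^{q-2}t .
\]
We always assume $n\le 6k-4p$, that is $a\le s$. Hence $q\ge3$, and $q>3$ if $a<s$. The condition $n\ge4k-2p$ reads $s\le2a$. We write $|\cdot|_r$ for the $L^r$ norm and $q'=\frac q{q-1}$. On $H=H^k_0(\Om)\subset D^{k,2}(\R^n)$ we use
\[
\langle u,v\rangle=\int\nabla^ku\cdot\nabla^kv,\qquad b(u,v)=\int_\Om\nabla^pu\cdot\nabla^pv,
\]
with $\|u\|^2=\langle u,u\rangle$ and $b(u)=b(u,u)$, and we identify $H$ with its dual. Solutions of \eqref{eq:main} are the critical points of
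\[
J_L(u)=\frac12\|u\|^2-\frac12\int_\Om\big(h|\nabla^pu|^2+Vu^2\big)-\frac1q\int_\Om|u|^q .
\]
A solution $u$ is \emph{non-degenerate} if $J_L''(u)$ is invertible. By regularity theory \cite{GGS,Maz}, any $u\in H$ for which $Lu-f(u)$ is bounded belongs to $W^{2k,r}(\Om)$ for all $r<\infty$.

Let $B(x)=(1+c_{n,k}|x|^2)^{-a}$ be the standard solution of $\Dd^kB=B^{q-1}$ in $\R^n$. For $z=(\mu,\xi)\in(0,\infty)\times\R^n$ we let $B_z=\mu^{-a}B(\frac{\cdot-\xi}\mu)$, and we write $D_0=\mu\partial_\mu$ and $D_i=\mu\partial_{\xi_i}$. We use two known facts, for which we refer to \cite{BWW,CFW}.

First, the eigenvalues of $\Dd^kv=\nu B^{q-2}v$ in $D^{k,2}(\R^n)$ are
\begin{equation}\label{eq:spec}
\nu_0=1<\nu_1=q-1<\nu_2<\dots
\end{equation}
The eigenfunctions for $\nu_\ell$ are the products of $B$ with the spherical harmonics of degree $\ell$, read in stereographic coordinates. For $\ell=1$ they are spanned by the $D_jB_z$, $0\le j\le n$, at $z=(1,0)$.

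Second, the sharp Sobolev constant $S$ is attained by $B$, and there is $c>0$ such that
\begin{equation}\label{eq:stab}
\|u\|^2-S|u|_q^2\ge c\inf_{t\in\R,\,z}\|u-tB_z\|^2\qquad\text{for all }u\in D^{k,2}(\R^n).
\end{equation}

Let now $\xi$ range over a compact set $K\subset\Om$ and let $\mu$ be small. Let $U_z$ be the orthogonal projection of $B_z$ on $H$, and let $Z_j=D_jU_z$. Set
\[
\tau=\mu^a,\qquad\gamma=\int_{\R^n}B^{q-1},\qquad
(\bar\tau,\kappa)=\begin{cases}(\tau,\,0)&\text{if }a<s,\\[2pt]
\big(\tau|\log\mu|,\ \frac1{2\gamma}\int_{\R^n}|\nabla^pB|^2\big)&\text{if }a=s.\end{cases}
\]
Note that $\bar\tau^2=o(\tau)$. The function $B_z-U_z$ is polyharmonic with boundary data of size $\tau$, so
\begin{equation}\label{eq:proj}
\|U_z-B_z\|_{C^{2k}(\oO)}+\|Z_j-D_jB_z\|_{C^{2k}(\oO)}\lesssim\tau .
\end{equation}
In particular $|U_z|+|Z_j|\lesssim B_z$ in $\Om$, and the matrix $(\langle Z_i,Z_j\rangle)$ has a positive definite limit as $\mu\to0$.

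\begin{lemma}\label{lem:int}
The following hold as $\mu\to0$, uniformly for $\xi\in K$, $\psi\in H$, and $g$ in compact subsets of $C^0(\oO)$:
\begin{gather}
|B_z|_{L^{q'}(\Om)}+|B_z^{q-2}|_{L^{q'}(\Om)}\lesssim\bar\tau,\qquad\int_\Om\big(|\nabla^pU_z|+|\nabla^pZ_j|\big)|\nabla^p\psi|\lesssim\bar\tau\|\psi\|,\label{int1}\\
\int_\Om gf(U_z)=\gamma\tau g(\xi)+o(\tau),\qquad\int_\Om\min(B_z^2,1)=o(\tau),\label{int2}\\
b(U_z)=\begin{cases}(m+o(1))\mu^s&\text{if }s<2a,\\(m+o(1))\mu^s|\log\mu|&\text{if }s=2a,\\O(\tau^2)&\text{if }s>2a,\end{cases}\label{int3}
\end{gather}
where $m=m(n,k,p)>0$, and
\begin{equation}\label{int4}
\begin{aligned}
\int_\Om g|\nabla^pU_z|^2&=2\gamma\kappa\tau g(\xi)+o(\tau),\\
\int_\Om g\,\nabla^pU_z\cdot\nabla^pZ_0&=a\gamma\kappa\tau g(\xi)+o(\tau).
\end{aligned}
\end{equation}
If $p\ge1$ or $a<s$, then also $\int_\Om B_z^2=o(\tau)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:proj} and the bound $|\nabla^lB_z|+|\nabla^lD_jB_z|\lesssim\tau(\mu+|x-\xi|)^{-2a-l}$.

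Each of the conditions $|x|^{-2a}\in L^{q'}_{loc}$ and $B^{q-2}\in L^{q'}(\R^n)$ amounts to $a<2k$. Also $\nabla^p\psi\in L^{2n/(n-s)}$, and $|x|^{-2a-p}\in L^{2n/(n+s)}_{loc}$ exactly when $a<s$. In the cases of equality we have $a=s$, and the divergence is logarithmic. This gives \eqref{int1}.

The first part of \eqref{int2} follows by rescaling, since $|f(U_z)-B_z^{q-1}|\lesssim\tau B_z^{q-2}$. The second follows from $\min(B_z^2,1)\le B_z^{1+\theta}$ with $\theta>0$ small. Formula \eqref{int3} holds because $|\nabla^pB|^2$ is asymptotic to a positive multiple of $|x|^{-n-(2a-s)}$. The same computation with $p$ replaced by $0$ gives the last assertion, since $a<2k$ there.

If $a<s$, both integrals in \eqref{int4} are $O(\mu^s|\log\mu|+\tau^2)=o(\tau)$. If $a=s$, \eqref{int4} follows by rescaling, from the identity $\int_{\R^n}|\nabla^pB_z|^2=2\gamma\kappa\mu^a$ and its derivative in $\mu$.
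\end{proof}

For $w\in H$ bounded in $L^\infty$, separating the regions $B_z\le1$ and $B_z>1$ gives
\begin{equation}\label{eq:ptw}
\begin{aligned}
|f(w+U_z)-f(w)-B_z^{q-1}|&+|f'(w+U_z)-f'(w)|\\
&+|f'(w+U_z)Z_j-f'(B_z)D_jB_z|\lesssim B_z+B_z^{q-2}.
\end{aligned}
\end{equation}
With \eqref{int1} we get, for $L$ in bounded subsets of $\cX$,
\begin{equation}\label{eq:err}
\|J_L'(w+U_z)-J_L'(w)\|+\|J_L''(w+U_z)Z_j\|\lesssim\bar\tau .
\end{equation}

\subsection{The finite-dimensional reduction}

The next lemma is the usual Lyapunov--Schmidt step, as in \cite{Rey}. Let $u_*$ solve \eqref{eq:main} for an operator $L_*$. Let $J_*=J_{L_*}$ and $N=\ker J_*''(u_*)$. Let $X_z$ be the orthogonal complement of $N+\operatorname{span}\{Z_0,\dots,Z_n\}$ in $H$, and let $\Pi_z$ be the projection on $X_z$.

\begin{lemma}\label{lem:red}
There are $\rho,C>0$ with the following property. Let $I\in C^2(H)$, $w\in H$ and $z\in(0,\rho)\times K$ satisfy
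\[
\sup_H\|I''-J_*''\|\le\rho,\qquad\|w-u_*\|\le\rho,\qquad C\|\Pi_zI'(w+U_z)\|<\rho .
\]
Then there is a unique $\vp\in X_z$ with $\|\vp\|\le\rho$ and $\Pi_zI'(w+U_z+\vp)=0$. It satisfies $\|\vp\|\le C\|\Pi_zI'(w+U_z)\|$ and is of class $C^1$ in $(w,z)$. When $I=J_L$ it is continuous in $(L,w,z)$.
\end{lemma}

\begin{proof}
The map $J_*''$ is uniformly continuous on bounded sets. By the contraction principle and the implicit function theorem, it is therefore enough to show that the self-adjoint operator $\Pi_zJ_*''(u_*+U_z)$ on $X_z$ is bounded below, uniformly for small $\mu$.

If not, there are $\mu\to0$ and unit vectors $\vp\in X_z$ with $\Pi_zJ_*''(u_*+U_z)\vp\to0$. By \eqref{eq:ptw} and \eqref{eq:err}, $J_*''(u_*+U_z)$ tends to zero on $X_z^\perp$. Hence $J_*''(u_*+U_z)\vp\to0$. Any weak limit of $\vp$ lies in $N\cap N^\perp$, so it vanishes. Any weak limit of $\mu^a\vp(\xi+\mu\,\cdot)$ lies in the eigenspace of $\nu_1$ and is orthogonal to it, so it vanishes too. Thus $b(\vp)+\int_\Om(1+B_z^{q-2})\vp^2\to0$. This gives $J_*''(u_*+U_z)[\vp,\vp]\to1$, a contradiction.
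\end{proof}

\section{A degree argument for the creation of a bubble}\label{sec:cross}

To a solution $u$ of \eqref{eq:main} we associate the function
\[
\Phi=u+\kappa h\in C^1(\oO).
\]

\begin{definition}\label{def:cross}
A \emph{crossing} is a continuous path $\ve\mapsto(L_\ve,u_\ve)\in\cX\times C^1(\oO)$, defined near $\ve=0$, with the following properties.
\begin{enumerate}
\item[(i)] $u_\ve$ is a non-degenerate solution of \eqref{eq:main} for $L_\ve$.
\item[(ii)] There is a closed ball $K\subset\Om$ whose centre $\xi_0$ is, for every $\ve$, the only critical point of $\Phi_\ve$ in $K$.
\item[(iii)] $\Phi_\ve(\xi_0)=\ve$ and $d:=\deg(\nabla\Phi_0,K,0)\ne0$.
\end{enumerate}
We say that $u\in H$ is \emph{$\delta$-bubbling over $u_0$} if $\|u-u_0-U_z\|<\delta$ for some $z\in(0,\delta)\times K$.
\end{definition}

\begin{proposition}\label{prop:cross}
For every crossing, at least one of the following holds.
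\begin{enumerate}
\item[(A)] For every $\delta>0$, equation \eqref{eq:main} with $L=L_0$ has a solution that is $\delta$-bubbling over $u_0$.
\item[(B)] For every $\delta>0$ there is $\ve\in(-\delta,\delta)$ such that, for all $L$ in a neighbourhood of $L_\ve$ in $\cX$, equation \eqref{eq:main} has a solution that is $\delta$-bubbling over $u_0$.
\end{enumerate}
\end{proposition}

\subsection{The reduced equations}

By the implicit function theorem in $W^{2k,2n}(\Om)\cap H$, every $L$ near $L_0$ has a unique solution $w=w_L$ near $u_0$. It depends continuously on $L$, in $H$ and in $C^1(\oO)$, and $w_{L_\ve}=u_\ve$. Let $\Phi_L=w_L+\kappa h$. Lemma \ref{lem:red}, with $N=\{0\}$, and \eqref{eq:err} give
\begin{equation}\label{eq:ansatz}
u=w+U_z+\vp,\qquad J_L'(u)=\sum_{j=0}^nc_jZ_j,\qquad\|\vp\|+|c|\lesssim\bar\tau .
\end{equation}
As in \cite{PWY}, we locate the bubble by means of local Pohozaev identities. Fix $\eta\in C_c^\infty(\Om)$ equal to $1$ near $K$, and define
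\[
G_L(z)=\frac1{\gamma\tau}\Big(-\frac1aJ_L'(u)[Z_0],\ J_L'(u)[\eta\partial_1u],\ \dots,\ J_L'(u)[\eta\partial_nu]\Big)\in\R^{n+1}.
\]

\begin{lemma}\label{lem:G}
For $L$ near $L_0$ and $\mu$ small, $G_L(z)=0$ implies that $u$ solves \eqref{eq:main}. Moreover $(L,z)\mapsto G_L(z)$ is continuous, and it extends continuously to $\mu=0$ by
\[
G_L(0,\xi)=\big(\Phi_L(\xi),\nabla\Phi_L(\xi)\big).
\]
\end{lemma}

\begin{proof}
The terms $o(\cdot)$ below are uniform for $\xi\in K$ and for $L$ in compact sets.

\smallskip
\textbf{Step 1: zeros of $G_L$ give solutions.} For $1\le i\le n$,
\[
\langle Z_j,-\mu\eta\partial_iu\rangle=\int_\Om\mu\,\partial_i\big(\eta D_j(B_z^{q-1})\big)\,u .
\]
The factor in front of $u$ is $O(B_z^{q-1})$, so replacing $u$ by $B_z$ makes an error $O(\bar\tau)$. Since $-\mu\partial_iB_z=D_iB_z$, the integral equals $\langle Z_j,Z_i\rangle+o(1)$, uniformly for $L$ near $L_0$. Hence $G_L(z)=0$ is an invertible linear system for $c$, and it forces $c=0$.

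\smallskip
\textbf{Step 2: the dilation component.} As $q\ge3$, $J_L''$ is Lipschitz on bounded sets. By \eqref{eq:err} and \eqref{eq:ansatz} we have $J_L'(u)[Z_0]=J_L'(w+U_z)[Z_0]+O(\bar\tau^2)$. Since $J_L'(w)=0$, Lemma \ref{lem:int} then gives
\[
J_L'(u)[Z_0]=-a\gamma\kappa\tau h(\xi)-\int_\Om\big(f(w+U_z)-f(w)-B_z^{q-1}\big)Z_0+o(\tau).
\]
By \eqref{eq:ptw} the last integrand is $O(B_z^2)$ where $B_z\le1$, and by \eqref{int2} this region contributes $o(\tau)$. Elsewhere the integrand is $O(B_z^{q-1})$, and we apply dominated convergence after rescaling. Because
\[
\int_{\R^n}f'(B_z)D_0B_z=D_0(\gamma\mu^a)=a\gamma\tau,
\]
the integral equals $a\gamma\tau w(\xi)+o(\tau)$. Thus $J_L'(u)[Z_0]=-a\gamma\tau(\Phi_L(\xi)+o(1))$.

\smallskip
\textbf{Step 3: the translation components.} Integration by parts shows that $J_L'(u)[\eta\partial_iu]=\mathcal P_i(u)$, where
\[
\mathcal P_i(u)=\frac12\int_\Om\eta\big(\partial_ih\,|\nabla^pu|^2+\partial_iV\,u^2\big)+\frac1q\int_\Om\partial_i\eta\,|u|^q+\mathcal Q_i(u).
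\]
Here $\mathcal Q_i$ is the integral of a quadratic form in the derivatives of $u$ of order at most $k$, with bounded coefficients supported in $\operatorname{supp}\nabla\eta$. The right-hand side is continuous in $(L,u)\in\cX\times H$, which proves the continuity of $G$ for $\mu>0$.

Since $J_L'(w)=0$, we have $\mathcal P_i(w)=0$ and $\mathcal P_i'(w)[v]=J_L''(w)[v,\psi]$, where $\psi=\eta\partial_iw$. The second identity holds for $v\in C_c^\infty(\Om)$ by differentiation, and then for all $v\in H$. We take $v=U_z+\vp$, whose $H^k$ and $L^q$ norms on $\operatorname{supp}\nabla\eta$ are $O(\bar\tau)$. Taylor's formula and Lemma \ref{lem:int} give
\begin{equation}\label{eq:Pi}
\mathcal P_i(u)=J_L''(w)[v,\psi]+\gamma\kappa\tau\,\partial_ih(\xi)+o(\tau).
\end{equation}
Let $\mathcal N(t)=f(w+t)-f(w)-f'(w)t$. Then
\[
J_L''(w)[v,\psi]=J_L'(u)[\psi]+\int_\Om\mathcal N(v)\psi .
\]
As $\psi$ is bounded, $J_L'(u)[\psi]=\sum_jc_j\int_\Om D_j(B_z^{q-1})\psi=O(\bar\tau\tau)$. Next, $|\mathcal N'(t)|\lesssim|t|+|t|^{q-2}$, so \eqref{int1} gives $\int_\Om|\mathcal N(v)-\mathcal N(U_z)|\lesssim\bar\tau^2$. Finally, for every $\theta>0$,
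\[
|\mathcal N(t)-f(t)|\le\theta|t|^{q-1}+C_\theta\min(t^2,1).
\]
With \eqref{int2} we obtain $\int_\Om\mathcal N(v)\psi=\gamma\tau\,\partial_iw(\xi)+o(\tau)$. So \eqref{eq:Pi} becomes $\mathcal P_i(u)=\gamma\tau(\partial_i\Phi_L(\xi)+o(1))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cross}}

If $G_{L_0}$ has zeros with $\xi\in K$ and $\mu>0$ arbitrarily small, then (A) holds by Lemma \ref{lem:G} and \eqref{eq:ansatz}. Assume that this is not the case, and let $\delta>0$. Choose $\mu_0\in(0,\delta)$ so small that $G_{L_0}$ has no zero in $(0,\mu_0]\times K$, and that $\|\vp\|<\delta/2$ on this set for all $L$ near $L_0$. Extend $G_L$ to $Q=[-1,\mu_0]\times K$ by
\[
G_L(\mu,\xi)=\big(\Phi_L(\xi)+\mu,\nabla\Phi_L(\xi)\big)\qquad\text{for }\mu\le0 .
\]
The only zero of $G_{L_0}$ in $Q$ is the interior point $(0,\xi_0)$. Hence $D=\deg(G_{L_\ve},Q,0)$ is defined, and does not depend on $\ve$, for $|\ve|$ small.

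Let $\ve\neq0$ be small. If $\ve<0$, then $G_{L_\ve}$ has no zero with $\mu\le0$. If $\ve>0$, its only zero with $\mu\le0$ is $(-\ve,\xi_0)$, and this zero has local degree $d$. Therefore
\[
\deg\big(G_{L_\ve},[0,\mu_0]\times K,0\big)=\begin{cases}D&\text{if }\ve<0,\\D-d&\text{if }\ve>0.\end{cases}
\]
One of these two integers is nonzero. Fix $\ve$ of the corresponding sign, with $|\ve|<\delta$ and $\|u_\ve-u_0\|<\delta/2$. For every $L$ close to $L_\ve$ the map $G_L$ has the same degree, so it vanishes somewhere in $(0,\mu_0)\times K$. By Lemma \ref{lem:G} this proves (B). \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Translations and dilations preserve the form of \eqref{eq:main}. We may thus assume that $0\in\Om$, and it suffices to prove the theorem in $\Om_R=R\,\Om$ for one large $R$.

\begin{proposition}\label{prop:flex}
For some $R$ there is a nonempty set $\cF$ of pairs $(L,u)$ on $\Om_R$ with the following properties.
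\begin{enumerate}
\item[(i)] For each pair, $h>0$ in $\overline{\Om_R}$, and $u$ is a non-degenerate solution of \eqref{eq:main} that is negative somewhere.
\item[(ii)] Every neighbourhood in $\cX\times C^1$ of an element of $\cF$ contains a crossing made of elements of $\cF$. The balls $K$ of all these crossings lie in one compact subset of $\Om_R$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Proposition \ref{prop:flex}]
Intersect $\cF$ with a small open ball around one of its elements. Then $h\ge c$ and $|u^-|_q\ge c$ on $\cF$ for some $c>0$. Moreover the functions $u$ are bounded in $L^\infty$, and hence in $H$ by the equation.

We claim that there is an operator $L$, limit of operators of $\cF$, that has for every $j\ge1$ a solution $u_j$ which is $\frac1j$-bubbling over a function $w_j$ occurring in $\cF$. This is clear if (A) holds for some crossing in $\cF$, so assume that (B) always holds.

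Start from a closed ball $\mathcal B_0\subset\cX$ centred at an operator of $\cF$. Given such a ball $\mathcal B_{j-1}$, choose a crossing in $\cF$ whose operators lie in its interior. Applying (B) with $\delta\le\frac1j$, we get a closed ball $\mathcal B_j\subset\mathcal B_{j-1}$ of radius at most $2^{-j}$, again centred at an operator of $\cF$, all of whose elements have a solution of the required kind. The common point $L$ of the $\mathcal B_j$ proves the claim.

This operator satisfies $h\ge c$. We have $u_j=w_j+U_{z_j}+o(1)$ in $H$, with $z_j=(\mu_j,\xi_j)$ and $\mu_j\to0$. So $(u_j)$ is bounded in $H$. The $L^q$ norm of $u_j^+$ in the ball of centre $\xi_j$ and radius $\mu_j$ is bounded from below, whence $\max u_j\to+\infty$. Since $U_{z_j}\to0$ in measure and $|w_j^-|_q\ge c$, the function $u_j$ changes sign for large $j$. The last two assertions of the theorem are checked in the constructions below.
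\end{proof}

We now construct $\cF$ from an explicit solution in $\R^n$. The projections $\pi_R$ of $D^{k,2}(\R^n)$ on $H^k_0(\Om_R)$ converge strongly to the identity as $R\to\infty$. Consequently:
\begin{equation}\label{eq:gal}
\begin{gathered}
\text{if $\mathcal K$ is compact and $\mathrm{Id}-\mathcal K$ is invertible,}\\
\text{then $\mathrm{Id}-\pi_R\mathcal K$ is uniformly invertible for large $R$.}
\end{gathered}
\end{equation}

\subsection{Proof of Proposition \ref{prop:flex} when $n<6k-4p$}

Here $\Phi=u$ and $q>3$. Write $x=(y,x')\in\R^2\times\R^{n-2}$ and let
\[
E=y_1y_2\,B^{1+2/a},\qquad W_\infty=\nu_2B^{q-2}>0 .
\]
The function $E$ is the product of $B$ with a spherical harmonic of degree two, so $\Dd^kE=W_\infty E$. Both $E$ and $\nabla E$ vanish on $\{y=0\}$.

\smallskip
\textbf{Step 1: a linear equation in $\Om_R$.} The kernel of $\Dd^k-W_\infty$ in $D^{k,2}(\R^n)$ has a finite basis $(E_i)$ of analytic functions. We may thus choose smooth functions $\chi_i$, supported in a closed ball on which $E\ne0$, with $\int\chi_iE_j=\delta_{ij}$. Consider the map
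\[
(v,\theta)\mapsto\Big(\Dd^kv-W_\infty v-\sum_i\theta_i\chi_i,\ \Big(\int v\chi_i\Big)_i\Big).
\]
It is a compact perturbation of the identity. It is also injective: if $(v,\theta)$ is in its kernel, pairing with the $E_j$ gives $\theta=0$, and then $v=0$.

Let $\cL=\Dd^k-\lambda\Dd^p$, with $\lambda=\lambda(R)>0$ so small that $\lambda b(v)\le R^{-1}\|v\|^2$ on $H_0^k(\Om_R)$. By \eqref{eq:gal}, applied in the product space, there are $e\in H^k_0(\Om_R)$ and $\theta$ such that
\[
\cL e=W_\infty e+\sum_i\theta_i\chi_i\quad\text{in }\Om_R,\qquad(e,\theta)\to(E,0)\quad\text{as }R\to\infty .
\]
The function $e$ is smooth in $\overline{\Om_R}$, and $e\to E$ in $C^\infty_{loc}$. For large $R$, the function $W=W_\infty+\sum_i\theta_i\chi_i/e$ is smooth and positive in $\overline{\Om_R}$, it tends to $W_\infty$ in $C^\infty_{loc}$, and $\cL e=We$.

Fix $r_0>0$ so small that $\nabla_y^2E$ is within $\frac14$ of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on $\mathcal C=\{|y|\le r_0,\ |x'|\le r_0\}$. For large $R$, the set $\{\nabla_ye=0\}\cap\mathcal C$ is a graph $\Sigma=\{y=\sigma(x')\}$. Both $\sigma$ and $\bar e(x')=e(\sigma(x'),x')$ tend to $0$ in $C^\infty$ as $R\to\infty$.

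\smallskip
\textbf{Step 2: prescribing the values on $\Sigma$.} We claim that there are $M\in\mathbb N$ and $\rho_0>0$, independent of large $R$, with the following property. For every $g\in C_c^\infty(\{|x'|<r_0\})$ with $\|g\|_{C^M}<\rho_0$ there are $e_g\in C^{2k+1}(\overline{\Om_R})$ and a positive $W_g\in C^1(\overline{\Om_R})$, equal to $e$ and $W$ outside $\mathcal C$, such that $\cL e_g=W_ge_g$ and
\begin{equation}\label{eq:eg}
e_g=\bar e+g,\qquad\nabla_ye_g=0,\qquad\det\nabla_y^2e_g\ne0\qquad\text{on }\Sigma .
\end{equation}
Moreover $e_g$ and $W_g$ depend continuously on $g$ for the $C^M$ norm.

To prove this, let $\chi(y)$ be a cut-off function supported in $\{|y|<r_0\}$ and equal to $1$ for $|y|\le r_0/2$. Set
\[
\tilde e=e+\chi(y)\Big(g(x')+\sum_{j=2k}^{6k+1}g_j(y_2,x')\,\big(y_1-\sigma_1(x')\big)^j\Big),\qquad\mathcal R=(\cL-W)\tilde e .
\]
Since $\cL$ is elliptic, $g_{2k},\dots,g_{6k+1}$ can be determined one after the other so that $\mathcal R$ vanishes to order $4k+2$ on $\{y_1=\sigma_1(x'),\ |y|<r_0/2\}$. They are linear differential expressions in $g$, whose coefficients are smooth uniformly in $R$.

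For $M$ large and $\rho_0$ small, $\tilde e$ satisfies \eqref{eq:eg}, and $\nabla_y^2\tilde e$ is within $\frac12$ of the matrix above. With $\varrho=|y-\sigma(x')|$ we then have, in $\mathcal C$,
\[
|\nabla\tilde e|\ge\tfrac12\varrho,\qquad|\nabla^j\mathcal R|\lesssim\|g\|_{C^M}\,\varrho^{4k+2-j}\quad\text{for }0\le j\le2k+1 .
\]
Therefore the function
\[
\zeta=\frac{(-1)^{k+1}\,\mathcal R}{(2k)!\,|\nabla\tilde e|^{2k}},
\]
extended by zero on $\Sigma$ and outside $\mathcal C$, satisfies $|\nabla^j\zeta|\lesssim\|g\|_{C^M}\varrho^{2k+2-j}$ for $j\le2k+1$. These bounds show that $\zeta$ is of class $C^{2k+1}$ and depends continuously on $g$ in that space.

By the Leibniz rule, the only terms of $\cL(\tilde e^{2k}\zeta)$ without an undifferentiated factor $\tilde e$ add up to $(-1)^k(2k)!\,|\nabla\tilde e|^{2k}\zeta$. Thus
\[
\cL(\tilde e^{2k}\zeta)=-\mathcal R+\tilde e\,\Xi,\qquad\|\Xi\|_{C^1}\lesssim\|g\|_{C^M},
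\]
with $\Xi$ supported in $\mathcal C$. After decreasing $\rho_0$, the claim holds with
\[
e_g=\tilde e\,(1+\tilde e^{2k-1}\zeta),\qquad W_g=\frac{W+\Xi}{1+\tilde e^{2k-1}\zeta}.
\]
Indeed $\zeta=O(\varrho^4)$, so $e_g$ inherits \eqref{eq:eg} from $\tilde e$.

\smallskip
\textbf{Step 3: the nonlinear equation.} Since $\bar e\to0$, we can fix $R$, and a function $g_*$ admissible in Step 2, such that $\bar e+g_*=0$ for $|x'|\le r_0/2$. For $t>0$ define
\[
u_g=te_g,\qquad L_g=\cL-W_g+|u_g|^{q-2}.
\]
Then $L_gu_g=f(u_g)$. Since $q>3$, $L_g$ belongs to $\cX$ and depends continuously on $g$. If $p\ge1$, its coefficient $h$ is the constant $\lambda$, as asserted in Theorem \ref{th:main}. If $p=0$, then $h=\lambda+W_g-|u_g|^{q-2}$, which is positive for small $t$.

The linearisation at $u_{g_*}$ is $\cL-W_{g_*}-\varsigma|e_{g_*}|^{q-2}$, where $\varsigma=(q-2)t^{q-2}$. This Fredholm operator of index zero is injective when $\varsigma\in\mathbb C\setminus\R$. Indeed, an element $\psi$ of its kernel then satisfies $\int|e_{g_*}|^{q-2}|\psi|^2=0$, so it vanishes on an open set. The vector $(\psi,\Delta\psi,\dots,\Delta^{k-1}\psi)$ solves a Laplace system with bounded potential, so $\psi\equiv0$ by unique continuation. By the analytic Fredholm theorem, the operator is invertible outside a discrete set of values of $\varsigma$. We fix a small $t>0$ for which $u_{g_*}$ is non-degenerate.

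Let $\cF$ consist of the pairs $(L_g,u_g)$ such that $g$ lies in a small open $C^M$-ball around $g_*$, and $\bar e+g$ vanishes on some nonempty open set. Property (i) holds, since $E$ changes sign. To check (ii), take such a $g$ and a point $x_0'$ of that open set. Let $\chi_0$ be a cut-off function equal to $1$ near $x_0'$ and compactly supported in that set, and let
\[
g_\ve=g+\chi_0\cdot\big(\vartheta|x'-x_0'|^2+\ve/t\big).
\]
For $\vartheta>0$ and $|\ve|$ small, the corresponding pairs belong to $\cF$ and are as close to $(L_g,u_g)$ as we wish. By \eqref{eq:eg}, $\xi_0=(\sigma(x_0'),x_0')$ is a non-degenerate critical point of $u_{g_\ve}$, with critical value $\ve$. The path $\ve\mapsto u_{g_\ve}$ is continuous in $C^2$, so for fixed $\vartheta$ it defines a crossing, with $K\subset\mathcal C$. \qed

\subsection{Proof of Proposition \ref{prop:flex} when $n=6k-4p$}

Now $a=s$ and $\kappa>0$.

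\smallskip
\textbf{Step 1: a model in $\R^n$.} We take $u_\infty=-tB$ and $h_\infty=tB/\kappa$ with $t>0$, so that $\Phi\equiv0$.

If $p=0$, then $q=3$ and $\kappa=\frac12$. With $t=\frac13$, $u_\infty$ solves the equation for $L_\infty=\Dd^k-h_\infty$. The linearisation is $\Dd^k-\frac43B$, which is invertible by \eqref{eq:spec}.

If $p\ge1$, let $\mathcal Dv=(-1)^p\nabla^p\cdot(B\nabla^pv)$, and define $L_\infty$ by $h_\infty$ and
\[
V_\infty=(1-t^{q-2})B^{q-2}-\frac t\kappa\,\frac{\mathcal DB}B .
\]
Again $L_\infty u_\infty=f(u_\infty)$. The lower-order terms are compact on $D^{k,2}(\R^n)$, because $B\in L^{n/s}$, and $\mathcal DB/B=O(|x|^{-2a-2p})$ with $2a+2p>2k$. The linearisation is
\[
\big(\Dd^k-B^{q-2}\big)-\frac t\kappa\Big(\mathcal D-\frac{\mathcal DB}B\Big)-(q-2)t^{q-2}B^{q-2}.
\]
Its quadratic form is negative at $B$. By \eqref{eq:spec} it is coercive on $B^\perp$ when $t$ is small. For such a $t$, which we fix, the linearisation is therefore invertible.

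\smallskip
\textbf{Step 2: transfer to $\Om_R$.} At $\pi_Ru_\infty$, the functional $J_{L_\infty}$ restricted to $H^k_0(\Om_R)$ has a gradient that tends to $0$ and, by \eqref{eq:gal}, a uniformly invertible Hessian. So it has a critical point $u_R$, with uniformly invertible Hessian, such that $u_R\to u_\infty$ in $D^{k,2}(\R^n)$. As this convergence is strong and $u_\infty<0$, local regularity theory shows that it also holds in $C^\infty_{loc}$.

Let $\mathcal O$ be the unit ball. For small $\psi\in C_c^\infty(\mathcal O)$ set
\[
u_\psi=u_R+\psi,\qquad L_\psi=L_\infty-\frac{L_\infty u_\psi-f(u_\psi)}{u_\psi},
\]
where the last term is a smooth potential supported in $\mathcal O$. Then $L_\psi u_\psi=f(u_\psi)$. Take $\psi_*=\chi\cdot(u_\infty-u_R)$, where $\chi\in C_c^\infty(\mathcal O)$ equals $1$ near $0$. Since $\psi_*\to0$ in $C^\infty$, we can fix $R$ so that the pair $(L_{\psi_*},u_{\psi_*})$ satisfies (i).

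\smallskip
\textbf{Step 3: crossings.} Let $\cF$ consist of the pairs $(L_\psi,u_\psi)$ such that $\psi$ lies in a small open $C^{2k+1}$-ball around $\psi_*$, and $u_\psi=u_\infty$ on some nonempty open subset of $\mathcal O$. Given such a $\psi$, choose $\xi_0$ in that set, and a cut-off function $\chi_0$ equal to $1$ near $\xi_0$ and compactly supported in that set. We add to $\psi$ a term $\chi_0P$, where the polynomial $P$ is chosen so that
\begin{equation}\label{eq:jet}
\Phi(x)=\ve+\vartheta|x-\xi_0|^2+O(|x-\xi_0|^3).
\end{equation}
If $p\ge1$ we take $P=\ve+\vartheta|x-\xi_0|^2$. If $p=0$, then near $\xi_0$
\[
\Phi=\frac32u+\frac{\Dd^ku}{2u},\qquad\text{where }u=u_\infty+P .
\]
The operator $\Delta^k$ maps homogeneous polynomials of degree $2k+j$ onto those of degree $j$. So \eqref{eq:jet} is obtained by choosing in turn the terms of $P$ of degrees $2k$, $2k+1$ and $2k+2$ in $x-\xi_0$.

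In both cases $P$ is continuous in $(\ve,\vartheta)$ and vanishes at $(0,0)$. For each small $\vartheta>0$ we thus get a crossing in $\cF$, which proves (ii).

These crossings are as close to $\psi$ as we wish in any $C^j$ norm. In the proof of Theorem \ref{th:main} we may therefore arrange that the centres of the balls $\mathcal B_j$ converge in $C^\infty$. The resulting operator has smooth coefficients. \qed

\section{Proof of Theorem \ref{th:BN}}\label{sec:BN}

In this section $a<s$, so that $\bar\tau=\tau$ and $q>3$.

\subsection{Concentration at eigenvalues}

Assume that $a<s\le2a$. Let $\bar\lambda$ be an eigenvalue, let $N$ be its eigenspace, and let $J_*$ be the functional of \eqref{eq:BN} for $\lambda=\bar\lambda$. We use Lemma \ref{lem:red} with $u_*=0$.

Fix $\Theta\in C_c^\infty((\frac12,2))$ with $0\le\Theta\le\Theta(1)=1$. We first take $\ve>0$ small, and then $r>0$ small depending on $\ve$. The implicit constants below depend on neither, and $o(\cdot)$ refers to $r\to0$. Let
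\[
I=J_*+P,\qquad P(u)=\ve r^2\,\Theta\big(b(u)/r^2\big).
\]
A critical point of $I$ solves \eqref{eq:BN} with $\lambda=\bar\lambda-2\ve\Theta'(b(u)/r^2)=\bar\lambda+O(\ve)$. It is thus enough to find one of the form $U_z+o(1)$, with $\mu=o(1)$. We note that
\begin{equation}\label{eq:P2}
|P''(u)[v,v']|\lesssim\ve|b(v,v')|+\frac\ve r\,|b(u,v)|\,b(v')^{1/2},
\end{equation}
and that $P''(u)=0$ unless $b(u)\le2r^2$. In particular $|P''(u)[v,v]|\lesssim\ve\,b(v)$.

\smallskip
\textbf{Step 1: reduction.} Let $e\in N$ with $b(e)\le4r^2$. Since $P'(e)\in N$, the contraction principle gives a unique small $w=w(e)\in e+N^\perp$ with $I'(w)\in N$. The map $e\mapsto w(e)$ is odd and $C^1$, with bounded derivative. With elliptic theory we have
\begin{equation}\label{eq:w}
\|w-e\|+|w-e|_\infty\lesssim r^{q-1},\qquad\|I'(w)\|\lesssim\ve r .
\end{equation}

As $N$ is finite-dimensional, there is $M>0$ such that $|e|_\infty\le Mr$ for these $e$. There is also a compact set $K\subset\Om$ such that $|e|\le\frac12|e|_\infty$ outside the interior of $K$, for all $e\in N$. Define
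\[
\omega(\mu)=\frac{\bar\lambda m}{2\gamma}\mu^{s-a}\quad\text{if }s<2a,\qquad\omega(\mu)=\frac{\bar\lambda m}{2\gamma}\mu^{s-a}|\log\mu|\quad\text{if }s=2a .
\]
Near $0$ this function is increasing, it tends to $0$, and $\tau=o(\omega(\mu))$. Let $\mu_r$ be the small solution of $\omega(\mu_r)=2Mr$. For $\mu\le\mu_r$, \eqref{int3} gives
\begin{equation}\label{eq:range}
\tau=o(r),\qquad\frac{\bar\lambda}2b(U_z)=\gamma\tau\omega(\mu)+o(r\tau)\lesssim r\tau .
\end{equation}
By \eqref{int1}, \eqref{eq:err}, \eqref{eq:P2} and \eqref{eq:range}, we have $\|I'(w+U_z)-I'(w)\|\lesssim\tau$. Since $\Pi_zI'(w)=0$, Lemma \ref{lem:red} yields $\vp\in X_z$ with $\|\vp\|\lesssim\tau$. We let
\[
u=w(e)+U_z+\vp,\qquad F(e,z)=I(u)=I(w+U_z)+O(\tau^2).
\]

Interior critical points of $F$ are critical points of $I$. To see this, write $I'(u)=e'+\sum_jc_jZ_j$ with $e'\in N$. Differentiating $F$ with respect to $e$, in the direction $e'$, gives $\|e'\|\lesssim|c|$. Next, $D_i\vp\in N^\perp$ and $\langle D_i\vp,Z_j\rangle=-\langle\vp,D_iZ_j\rangle=o(1)$. So the equations $D_iF=0$ give $|c|=o(|c|+\|e'\|)$. Hence $c=0$ and $e'=0$.

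\smallskip
\textbf{Step 2: expansion.} Let $\beta=\frac kn\int_{\R^n}B^q$, and write $U=U_z$. By \eqref{eq:proj} we have $\frac12\|U\|^2-\frac1q|U|_q^q=\beta+O(\tau^2)$. Since $q>3$,
\[
\big||w+U|^q-|w|^q-|U|^q-qf(w)U-qf(U)w\big|\lesssim|w|^{q-2}U^2+w^2|U|^{q-2},
\]
and by Lemma \ref{lem:int} the integral of the right-hand side is $o(r\tau)$. By \eqref{int2} and \eqref{eq:w},
\[
\int_\Om f(U)w=\gamma\tau e(\xi)+o(r\tau),\qquad\langle I'(w),U\rangle=\int_\Om B_z^{q-1}I'(w)=O(\ve r\tau).
\]
Finally $P(w+U)-P(w)-P'(w)[U]=O(\ve\,b(U))$. Collecting these terms and using \eqref{eq:range}, we get
\begin{equation}\label{eq:F}
F(e,z)=\beta+I(w(e))+\gamma\tau\big(-e(\xi)-\omega(\mu)+O(\ve r)\big).
\end{equation}

\smallskip
\textbf{Step 3: maximisation.} By \eqref{eq:F}, $F$ extends continuously to the compact set $\{b(e)\le4r^2\}\times[0,\mu_r]\times K$. Let $(e,\mu,\xi)$ be a maximum point. We show that it is an interior point.

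On the whole set we have $F=\beta+\ve r^2\Theta(b(e)/r^2)+o(r^2)$. Hence $\frac12r^2<b(e)<2r^2$ at the maximum, and so $|e|_\infty\gtrsim r$. Choose $\hat e\in\{e,-e\}$ and $\hat\xi\in K$ with $-\hat e(\hat\xi)=|e|_\infty$. Since $I$ is even, $I(w(\hat e))=I(w(e))$. For $\ve$ small, \eqref{eq:F} now gives the following.
\begin{itemize}
\item For small $\hat\mu>0$ we have $F(\hat e,\hat\mu,\hat\xi)>\beta+I(w(e))$. This excludes $\mu=0$.
\item We have $F(e,\mu_r,\xi)<\beta+I(w(e))$. This excludes $\mu=\mu_r$.
\item If $\xi\in\partial K$, then $F(\hat e,\mu,\hat\xi)-F(e,\mu,\xi)\ge\gamma\tau(\frac12|e|_\infty-C\ve r)>0$. This excludes $\xi\in\partial K$.
\end{itemize}
By Step 1, $u=U_z+O(r)$ is a critical point of $I$. This proves Theorem \ref{th:BN}(i). \qed

\subsection{Concentration below the first eigenvalue}

Assume now that $2a<s$.

\smallskip
\textbf{Step 1: a remainder term.} There is $c_0>0$ such that
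\begin{equation}\label{eq:rem}
\|u\|^2\ge S|u|_q^2+2c_0\,b(u)\qquad\text{for all }u\in H .
\end{equation}
Inequalities of this type go back to \cite{BN,GG}. We deduce it from \eqref{eq:stab}, as in \cite{CFW}. Since $|x|^{-2a-p}\in L^2_{loc}$, for all $z\in(0,\infty)\times\R^n$ we have
\[
|\nabla^pB_z|_{L^2(\Om)}\lesssim\mu^a(1+\mu+|\xi|)^{-2a}\lesssim|B_z|_{L^q(\R^n\setminus\Om)}.
\]
As $u$ vanishes outside $\Om$, it follows that for all $t$ and $z$
\[
b(u)^{1/2}\lesssim\|u-tB_z\|+|tB_z|_{L^q(\R^n\setminus\Om)}\lesssim\|u-tB_z\| .
\]
With \eqref{eq:stab} this gives \eqref{eq:rem}.

\smallskip
\textbf{Step 2: test functions.} Let $e$ be an eigenfunction for $\lambda_1$ with $e(\xi)>0$ at some fixed $\xi\in\Om$. Let $v=U_z+T\tau e$. Then
\[
\|v\|^2-\lambda_1b(v)=\|U_z\|^2-\lambda_1b(U_z)\le\|B\|^2=S|B|_q^2 .
\]
Fix $T$ large. By convexity and \eqref{eq:proj}, for small $\mu$,
\[
|v|_q^q\ge\int_\Om B_z^q+q\int_\Om B_z^{q-1}(v-B_z)\ge|B|_q^q+\tau^2 .
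\]
On the other hand $b(v)\lesssim\tau^2$ by \eqref{int3}. Hence there is $\lambda'<\lambda_1$ such that, for all small $\mu$,
\begin{equation}\label{eq:test}
\|v\|^2-\lambda'b(v)<S|v|_q^2 .
\end{equation}
By \eqref{eq:rem}, $\lambda'>2c_0$.

\smallskip
\textbf{Step 3: minimisation.} For small $r>0$, choose a smooth function $\Psi$ with $\Psi(0)=0$ and $c_0\le\Psi'\le\lambda'$, such that $\Psi'=\lambda'$ on $[0,r]$ and $\Psi'=c_0$ on $[2r,\infty)$. On $\{u\in H:|u|_q\le1\}$ consider
\[
\mathcal I(u)=\|u\|^2-\Psi(b(u))+S\big(1-|u|_q^q\big)^{2/q}.
\]
This functional is coercive, uniformly in $r$, because $\lambda'<\lambda_1$. It is weakly lower semicontinuous, by the Br\'ezis--Lieb lemma, the Sobolev inequality and the subadditivity of $t\mapsto t^{2/q}$. Let $u_r$ be a minimiser, and let $\theta=|u_r|_q^q$. Testing with $v/|v|_q$, \eqref{eq:test} gives $\mathcal I(u_r)<S$. Using in turn \eqref{eq:rem} and $\Psi(t)\le\lambda't$, we obtain
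\begin{align*}
S&>S\big(\theta^{2/q}+(1-\theta)^{2/q}\big)+c_0\,b(u_r)-2\lambda'r,\\
S&>S(1-\lambda'/\lambda_1)\,\theta^{2/q}+S(1-\theta).
\end{align*}
The first inequality shows that $b(u_r)\to0$ and $\theta(1-\theta)\to0$ as $r\to0$. The second keeps $\theta$ away from $0$. So $\theta\to1$.

If $\theta<1$, differentiating $\mathcal I(tu_r)$ at $t=1$ gives
\[
S\,\theta\,(1-\theta)^{2/q-1}=\|u_r\|^2-\Psi'(b(u_r))\,b(u_r)\lesssim1,
\]
which is impossible for small $r$. Hence $|u_r|_q=1$, and $u_r$ minimises $\|u\|^2-\Psi(b(u))$ on the unit sphere of $L^q$. Therefore
\[
\Dd^ku_r-\lambda\Dd^pu_r=\alpha_rf(u_r),\qquad\lambda=\Psi'(b(u_r))\in[c_0,\lambda'],\qquad\alpha_r\to S .
\]
The functions $\alpha_r^{1/(q-2)}u_r$ solve \eqref{eq:BN} and are bounded in $H$. They tend to $0$ in $L^2$ while their $L^q$ norms stay away from $0$, so their $L^\infty$ norms tend to infinity. Any limit point of the parameters is thus a concentration value in $[c_0,\lambda']\subset(0,\lambda_1)$. This proves Theorem \ref{th:BN}(ii). \qed

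\end{document}
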